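# Kelvin modes of a vortex line in an optical lattice beyond the variational approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat a vortex line in a stack of Josephson-coupled, harmonically trapped condensates directly from the Bogoliubov equations. For every repulsive interaction strength, tunneling rate and rotation frequency we prove that the line is dynamically stable. We also prove that its Kelvin branch is nondegenerate, starts at a frequency between $-\omega_r$ and zero, and is an increasing, strictly concave function of the lattice kinetic energy. In the Thomas-Fermi limit we derive the dispersion relation beyond logarithmic accuracy throughout the Brillouin zone. At zero momentum it gives the value 8.89 for a constant that was previously fitted as 8.88. Finally, we obtain the resonant coupling to the quadrupole mode in closed form and show that the kelvons are squeezed at a rate set only by the strain of the cloud.

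## I. Introduction

A superfluid carries angular momentum in quantized vortex lines, and the simplest motion of such a line is a helical wave, the Kelvin mode or kelvon. Single vortices in atomic condensates were first made in Refs. [1,2]. Bretin *et al.* [3] later produced kelvons through the decay of the counter-rotating quadrupole mode, a process analyzed by Mizushima *et al.* [4].

A one-dimensional optical lattice cuts the condensate into layers with few atoms each, which enhances the quantum fluctuations of the line. Martikainen and Stoof [5,6] quantized this system using a Gaussian ansatz with a core cutoff. They found a kelvon frequency linear in $1-\cos kd$ and showed that the quadrupole mode creates kelvon pairs through a squeezing Hamiltonian. The ansatz is not controlled by a small parameter, and it breaks down for weak interactions.

Without a trap, Pitaevskii's dispersion relation [7] is known together with its core constant [8]. Takahashi *et al.* [9] extended it to a uniform gas in a hard-walled cylinder, and higher branches were recently computed in Ref. [10]. Less is known in a harmonic trap. For a cylinder with Thomas-Fermi radius $R$ and healing length $\xi$, Fetter [11] obtained, in trap units,

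$$
\omega\simeq\Big(\frac{k^2}{2}-\frac1{R^2}\Big)\ln\frac{R}{\xi\sqrt{1+k^2R^2}} .\tag{1}
$$

This has logarithmic accuracy, and the argument of the logarithm is an interpolation. Numerical spectra and approximate formulas with axial confinement followed [12,13]. Even at $k=0$, the constant under the logarithm is usually fitted to numerical data [14]. As for stability, Kollár and Pego [15] reduced the two-dimensional problem to one angular sector, which they treated by computing an Evans function. We know of no proof that covers all interaction strengths.

In this paper we remove the variational approximation from the theory of Ref. [6] and go beyond Eq. (1). Section II sets up the Bogoliubov equations. Sections III and IV contain exact results, valid for all parameters. Sections V and VI give the dispersion relation and the quadrupole coupling in the Thomas-Fermi limit. These two results are asymptotic expansions with estimated errors, and we do not claim rigorous remainder bounds for them. Section VII treats the squeezing, and Sec. VIII concludes.

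## II. Bogoliubov equations

We use the model of Ref. [6], with $N_s$ layers of $N$ atoms at spacing $d$, and set $\hbar$, the atomic mass and the radial trap frequency $\omega_r$ equal to one. Up to a constant, the energy is

$$
E=\sum_n\int d^2r\Big[\tfrac12|\nabla\Phi_n|^2+\tfrac12r^2|\Phi_n|^2+\tfrac g2|\Phi_n|^4+J|\Phi_{n+1}-\Phi_n|^2-\Omega\,\Phi_n^*\hat L_z\Phi_n\Big],\tag{2}
$$

with $g>0$ and $J\ge0$. The interaction parameter of Ref. [6] is $U=gN/4\pi$.

The straight vortex is $\Phi_n=g^{-1/2}f(r)e^{i\theta}$, where

$$
h_1f=0,\qquad h_\ell=-\frac1{2r}\partial_r r\partial_r+\frac{\ell^2}{2r^2}+\frac{r^2}2+f^2-\mu .\tag{3}
$$

For every $gN>0$ there is a solution that is positive for $r>0$ and has a Gaussian tail [15,16]. Near the axis $f=f'(0)\,r\,(1-\mu r^2/4+\dots)$.

We need two facts about this solution. Since $f$ has no nodes, it is the ground state of $h_1$, so $h_1\ge0$. Evaluating Eq. (3) at the maximum of $f$ gives

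$$
f^2<\mu .\tag{4}
$$

Small oscillations are obtained by replacing $f$ with $f+ue^{i\chi}-(we^{i\chi})^*$, where $\chi=m\theta+knd-(\omega-m\Omega)t$. Thus $\omega$ is the frequency in the laboratory frame. The spinor $\phi=(u,w)$ obeys

$$
(\mathcal L_m+\varepsilon)\phi=\omega\sigma\phi,\qquad
\mathcal L_m=\begin{pmatrix}h_{1+m}+f^2&-f^2\\-f^2&h_{1-m}+f^2\end{pmatrix},\tag{5}
$$

with $\sigma=\mathrm{diag}(1,-1)$ and

$$
\varepsilon=2J(1-\cos kd).\tag{6}
$$

Scalar products use the measure $r\,dr$, and the norm of a mode is $\mathcal N=\langle\phi,\sigma\phi\rangle$. The rotation has dropped out of Eq. (5), and the lattice enters only through $\varepsilon$. Our results for the modes therefore also apply to a continuous cylinder, for which $\varepsilon=k^2/2$.

## III. The Kelvin branch at arbitrary interaction strength

### A. The frequency as a parameter

We define the kelvon as the lowest mode with $m=-1$ and positive norm. To find it we fix a real $\omega$ and regard Eq. (5) as an eigenvalue problem for $\varepsilon$, as in Ref. [10] and in the graphical theory of Krein signatures [17]. The operator $\mathcal L_{-1}-\omega\sigma$ is self-adjoint with a discrete spectrum. We call its lowest eigenvalue $-\mathcal E(\omega)$, so that

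$$
\mathcal E(\omega)=\max_{\phi}\frac{\langle\phi,(\omega\sigma-\mathcal L_{-1})\phi\rangle}{\langle\phi,\phi\rangle}.\tag{7}
$$

The off-diagonal elements of $\mathcal L_{-1}$ are negative. This allows a sign argument familiar from the Ginzburg-Landau vortex [18]. If $(u,w)$ is a real maximizer, so is $(|u|,|w|)$. By the strong maximum principle, each component of the latter is either positive for all $r>0$ or identically zero, and the coupling excludes the second case. Hence $u$ and $w$ have no nodes, and maximality forces them to have the same sign.

Two such spinors cannot be orthogonal. The maximizer is therefore nondegenerate, and any eigenfunction with two positive components is the maximizer.

It follows that $\mathcal E$ is analytic. First-order perturbation theory gives

$$
\mathcal E'(\omega)=\frac{\int(u^2-w^2)\,r\,dr}{\int(u^2+w^2)\,r\,dr},\qquad|\mathcal E'|<1 .\tag{8}
$$

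Second-order perturbation theory gives $\mathcal E''>0$, because $\sigma\phi$ is not proportional to $\phi$. Trial states with a single component show that $\mathcal E\ge|\omega|-\text{const}$.

Thus $\mathcal E$ is strictly convex and grows at both ends. It remains to show that its minimum is negative, so that $\mathcal E(\omega)=\varepsilon$ has real solutions for all $\varepsilon\ge0$. This is where the harmonic form of the trap enters.

### B. The dipole mode has no nodes

Translations and boosts of the vortex state correspond to

$$
\phi_T=(f/r+f',\;f/r-f'),\qquad\phi_B=(rf,\;rf).
$$

Differentiating the stationary Gross-Pitaevskii equation, and multiplying it by a coordinate, we obtain respectively

$$
\mathcal L_{-1}\phi_T=-\sigma\phi_B,\qquad\mathcal L_{-1}\phi_B=-\sigma\phi_T .\tag{9}
$$

The sum $\phi_D=\phi_T+\phi_B$ is the known exact dipole mode [19]. It solves Eq. (5) with $\omega=-1$ and $\varepsilon=0$.

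The key observation is that both components of $\phi_D$ are positive. Write $\phi_D=(fX,fY)$, with $X=r+1/r+f'/f$ and $Y=r+1/r-f'/f$. Equation (3) implies

$$
X'=-X^2+\Big(2r+\frac1r\Big)X-2(\mu-f^2),\tag{10}
$$

$$
Y'=Y^2-\Big(2r+\frac3r\Big)Y+4+2(\mu-f^2).\tag{11}
$$

By Eq. (4), $X'<-X^2$ wherever $X\le0$. If $X$ were nonpositive anywhere, it would then reach $-\infty$ at a finite radius. This is impossible because $f>0$, so $X>0$.

Near the axis $Y\simeq(1+\mu/2)r$ is positive. At a first zero of $Y$ we would need $Y'\le0$, whereas Eqs. (4) and (11) give $Y'>4$. Hence $Y>0$ as well.

The dipole mode is therefore the maximizer in Eq. (7) at $\omega=-1$. Its norm is

$$
\mathcal N=2\int(1+r^2)(f^2)'\,dr=-4\int f^2\,r\,dr<0 .
$$

We conclude that, for every interaction strength,

$$
\mathcal E(-1)=0,\qquad\mathcal E'(-1)<0 .\tag{12}
$$

### C. Kelvon dispersion relation

By Eq. (12) and convexity, $\mathcal E(\omega)=\varepsilon$ has exactly two solutions for each $\varepsilon\ge0$. We call them $\omega_D\le-1$ and $\omega_K>-1$. According to Eq. (8), the first mode has negative norm and the second has positive norm.

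For any $\omega_*$ between them, Eq. (7) gives

$$
\langle\phi,(\mathcal L_{-1}+\varepsilon-\omega_*\sigma)\phi\rangle\ge[\varepsilon-\mathcal E(\omega_*)]\,\langle\phi,\phi\rangle>0 .\tag{13}
$$

For an eigenmode the left-hand side equals $(\omega-\omega_*)\mathcal N$. Every frequency in this sector is therefore real. Moreover, modes of positive norm have $\omega\ge\omega_K$, and modes of negative norm have $\omega\le\omega_D$.

The exact kelvon dispersion is thus the larger root of

$$
\boxed{\;\mathcal E\big(\omega_K(k)\big)=2J(1-\cos kd).\;}\tag{14}
$$

This has three consequences. First, the kelvon exists at every momentum and never crosses another mode with $m=-1$. Second, $\omega_K$ is the inverse of an increasing convex function with slope below one, so

$$
\frac{d\omega_K}{d\varepsilon}>1,\qquad\frac{d^2\omega_K}{d\varepsilon^2}<0 .\tag{15}
$$

The Kelvin band is always wider than the atomic band, and a dispersion linear in $1-\cos kd$ is never exact. Third, the negative-norm modes are the conjugates of the physical modes with $m=+1$. None of the latter lies below the trap frequency.

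### D. Dynamical stability

The quadratic form in Eq. (13) is conserved by the linearized dynamics. Perturbations with $m=\pm1$ therefore remain bounded at all times.

The other sectors are simple [15]. For $m\ne\pm1$ we have $|1\pm m|\ge1$, so that $h_{1\pm m}\ge h_1\ge0$ and

$$
\langle\phi,\mathcal L_m\phi\rangle=\langle u,h_{1+m}u\rangle+\langle w,h_{1-m}w\rangle+\int f^2|u-w|^2\,r\,dr\ge0 .
$$

For an eigenmode, $\langle\phi,(\mathcal L_m+\varepsilon)\phi\rangle=\omega\mathcal N$. A nonreal $\omega$ would require both sides to vanish. Nonnegativity would then give $(\mathcal L_m+\varepsilon)\phi=0$, and hence $\omega=0$, a contradiction.

*All Bogoliubov frequencies of the singly quantized line are therefore real, for all $U>0$, $J\ge0$ and $\Omega$.* The case $J=0$ is the two-dimensional problem of Ref. [15].

## IV. Elimination of the density fluctuations

We now separate phase and density by writing $u=a+b$ and $w=a-b$. With $H_a=h_1+m^2/2r^2$ and $H_b=H_a+2f^2$, Eq. (5) becomes

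$$
(H_a+\varepsilon)a=\Big(\omega-\frac m{r^2}\Big)b,\qquad(H_b+\varepsilon)b=\Big(\omega-\frac m{r^2}\Big)a .\tag{16}
$$

For $m=-1$, the first of Eqs. (9) reads $H_a(f/r)=f'/r^2$ and $H_bf'=f/r^3-rf$.

A translation moves the cloud as well as the vortex. To move the cloud back we define

$$
c=H_b^{-1}(rf),\qquad a_0=f/r,\qquad b_0=f'+c .\tag{17}
$$

Since $H_b$ is a positive operator, the maximum principle gives $c>0$. On the axis $c$ vanishes as $r^{\sqrt2}$, so the perturbation $(a_0,b_0)$ has finite energy. By construction,

$$
H_aa_0=\frac{b_0-c}{r^2},\qquad H_bb_0=\frac{a_0}{r^2}.\tag{18}
$$

A general perturbation can be written as $a=a_0p$ and $b=b_0p+\delta b$. Integrating by parts and using Eq. (18), we find

$$
\tfrac12\langle\phi,(\mathcal L_{-1}+\varepsilon-\omega\sigma)\phi\rangle=\mathcal S[p]+2\langle\delta b,\rho\rangle+\langle\delta b,(H_b+\varepsilon)\delta b\rangle,\tag{19}
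$$

where

$$
\mathcal S[p]=\int\Big[\tfrac12(a_0^2+b_0^2)(p'^2+2\varepsilon p^2)-\Big(\frac{a_0c}{r^2}+2\omega a_0b_0\Big)p^2\Big]r\,dr\tag{20}
$$

and

$$
\rho=(\varepsilon b_0-\omega a_0)p-b_0'p'-\tfrac12b_0(p''+p'/r).
$$

Minimizing over $\delta b$ leaves the exact scalar functional $\mathcal S-\mathcal R$. Because $h_1\ge0$, the remainder obeys

$$
0\le\mathcal R=\langle\rho,(H_b+\varepsilon)^{-1}\rho\rangle\le\int\frac{\rho^2\,r\,dr}{2f^2+1/(2r^2)} .\tag{21}
$$

As a first application take $p=1$ and $\omega=\varepsilon=0$. Then $\rho=0$ and $\mathcal S=-\int a_0c\,dr/r<0$, which means $\mathcal E(0)>0$. Since $\mathcal E\le0$ precisely on the interval $[-1,\omega_K(0)]$, we obtain

$$
-1<\omega_K(0)<0 .\tag{22}
$$

The anomalous mode, known from numerics and from the weak- and strong-coupling limits [20], thus exists at every coupling. Setting $\omega_*=-\Omega$ in Eq. (13) shows in addition that all modes with $m=\pm1$ have positive energy in the window $|\omega_K(0)|<\Omega<1$. By Eq. (22), this window is never empty.

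## V. Thomas-Fermi limit

We now let $\mu\to\infty$ at bounded $\varepsilon$. Then $gN=\pi\mu^2$, $R=\sqrt{2\mu}$ and $\xi=1/R$. We introduce

$$
\kappa^2=2\varepsilon R^2=4JR^2(1-\cos kd),\tag{23}
$$

which equals $(kR)^2$ for a continuous cylinder. The leading terms of $\mathcal S$ are of order $(1+\kappa^2)\ln R$, and we also keep all terms of order $1+\kappa^2$.

### A. Kelvon dispersion relation

We first drop $\mathcal R$ and check afterwards that it is negligible. As in the uniform case [9], the core and the outer flow can be treated separately. We join them at $r_1=R^{-1/2}$, so that $\xi\ll r_1\ll1$.

For $r_1<r<R$ we have $f^2=\mu(1-s)$, with $s=r^2/R^2$. In this region $H_b$ reduces to $2f^2$, so Eqs. (17) and (18) give

$$
c=\frac r{2f},\qquad b_0=\frac1{2fr^3}.
$$

The terms of $\mathcal S$ that contain $b_0$ are negligible here. The Euler-Lagrange equation is

$$
4s\frac d{ds}\Big[(1-s)\frac{dp}{ds}\Big]=\big[\kappa^2(1-s)-2\big]p .\tag{24}
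$$

Finite energy selects the solution that is regular at $s=1$. We normalize it to $p(0)=1$. Its behavior at small $s$ then defines a function $W(\kappa)$ through

$$
\frac{dp}{ds}=\frac{\kappa^2-2}4\ln s-\frac{W(\kappa)}2+o(1).\tag{25}
$$

For $r<r_1$ the function $p$ is nearly constant. Integrating the Euler-Lagrange equation of Eq. (20) over this region gives

$$
\frac12\frac{dp}{ds}\Big|_{r_1}=\int_0^{r_1}\Big[\varepsilon(a_0^2+b_0^2)-\frac{a_0c}{r^2}-2\omega a_0b_0\Big]r\,dr .\tag{26}
$$

Here $c/b_0$ is at most of order $r_1^4$, so we may set $b_0=f'$. Also $f=\sqrt\mu\,F(x)$ with $x=r/\xi$, where $F$ is the profile of a vortex in a uniform gas,

$$
F''+F'/x-F/x^2+F(1-F^2)=0,\qquad1-F^2\simeq x^{-2}\quad(x\gg1).
$$

Its energy defines the known core constant [7,8],

$$
\int_0^{x_1}\Big[F'^2+\frac{F^2}{x^2}+\frac{(1-F^2)^2}2\Big]x\,dx=\ln x_1+L_0,\qquad L_0=0.3809,
$$

where $x_1=r_1/\xi\gg1$. Multiplying the profile equation by $x^2F'$ and by $xF$ and integrating, we obtain respectively

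$$
\int_0^{x_1}(1-F^2)^2x\,dx=1,\qquad\int_0^{x_1}F^2(1-F^2)\,x\,dx=\int_0^{x_1}\Big(F'^2+\frac{F^2}{x^2}\Big)x\,dx .\tag{27}
$$

Two of the integrals in Eq. (26) follow at once:

$$
2\int_0^{r_1}a_0b_0\,r\,dr=\mu,\qquad\int_0^{r_1}(a_0^2+b_0^2)\,r\,dr=\mu\big(\ln x_1+L_0-\tfrac12\big).
$$

The third appears to require $c$ inside the core, but this can be avoided. We have $a_0/r^2=H_bb_0$ and $H_bc=rf$. Green's identity moves $H_b$ from $b_0$ to $c$, with a boundary term of order $x_1^{-2}$. Using $\mu\xi^2=1/2$, we find

$$
\int_0^{r_1}\frac{a_0c}{r^2}\,r\,dr=\frac12\int_0^{x_1}FF'x^2dx=\frac12\Big[\int_0^{x_1}(1-F^2)\,x\,dx-\frac12\Big]=\frac{\ln x_1+L_0}2 .
$$

The last step follows by adding the two relations (27).

When these integrals and Eq. (25) are inserted into Eq. (26), the matching radius cancels. The result is

$$
\boxed{\;\omega_K(k)=\frac1{2R^2}\Big[(\kappa^2-2)\Big(\ln\frac R\xi+L_0\Big)-\frac{\kappa^2}2+W(\kappa)\Big].\;}\tag{28}
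$$

We now estimate the neglected terms relative to $1+\kappa^2$. Let $\lambda=(\varepsilon+R^{-2})\ln R$, which bounds the size of $\omega_K$.

- The matching errors are of order $\xi^2/r_1^2$ and $\lambda r_1^2$, that is, $1/R$ up to logarithms.
- The Thomas-Fermi profile fails in an edge layer of relative width $R^{-4/3}$. There $p$ and the integrand of $\mathcal S$ stay bounded.
- For the solution found, $\rho$ is of order $\lambda a_0p$. Equation (21) then gives $\mathcal R=O(\lambda^2\ln R)$, a relative correction of at most $O(R^{-2}\ln^3R)$.

All of these vanish as powers of $1/R$. By contrast, the relative error of Eq. (1) decreases only as $1/\ln R$.

### B. The crossover function

The regular solution of Eq. (24) is $p=P^{-1}\sum_{j\ge0}p_j(1-s)^j$, where $P=\sum_jp_j$ and

$$
4(j+1)^2p_{j+1}=(4j^2-2)p_j+\kappa^2p_{j-1},\qquad p_0=1,\quad p_{-1}=0 .
$$

Summing this recurrence shows that $4j^2p_j=(\kappa^2-2)P+O(1/j)$. Subtracting the series for $\ln s$ from $dp/ds$ therefore gives the convergent expression

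$$
W(\kappa)=\sum_{j\ge1}\Big(\frac{2jp_j}P-\frac{\kappa^2-2}{2j}\Big).\tag{29}
$$

Three cases can be evaluated in closed form.

*Straight vortex.* For $\kappa=0$ we have $p\propto{}_2F_1(2^{-1/2},-2^{-1/2};1;1-s)$. Its expansion at $s=0$ (Ref. [21], Eq. 15.3.11) gives

$$
W(0)=2\gamma+\psi(1+2^{-1/2})+\psi(1-2^{-1/2})=-\sum_{j\ge1}\frac2{j(2j^2-1)}=-2.2229,
$$

where $\gamma$ is Euler's constant and $\psi$ is the digamma function. Since $R/\xi=2\mu$, the precession frequency is

$$
\omega_K(0)=-\frac{\ln(A\mu)}{2\mu},\qquad A=2e^{L_0-W(0)/2}=8.89 .\tag{30}
$$

Numerical Bogoliubov spectra have been fitted to this form with $A=8.88$ (see Eq. (10) of Ref. [14]). No fitted quantity enters our value, so the agreement is an independent test of the derivation.

At $\kappa=0$ all $p_j$ with $j\ge1$ are negative, while $P=\sin(\pi/\sqrt2)/(\pi/\sqrt2)>0$. Hence $p>0$ on $[0,1]$, and Sturm comparison extends this to all $\kappa$. Our solution thus has no nodes and has positive norm, which identifies it with the branch of Sec. III.

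*The point $\kappa^2=2$.* Here $p\propto J_0(\sqrt{2(1-s)})$, and

$$
W(\sqrt2)=-\sqrt2\,J_1(\sqrt2)/J_0(\sqrt2)=-1.377 .
$$

Equation (1) predicts a stationary helix at this point, whereas Eq. (28) gives $\omega_K=-1.19/R^2$.

*Short wavelengths.* With $y=r/R$, an integration by parts shows that $W$ is the stationary value, at fixed $p(0)=1$, of

$$
\int_0^1\Big\{(1-y^2)\big[(\partial_yp)^2+\kappa^2p^2\big]-2p^2-\kappa^2+2\Big\}\frac{dy}y .
$$

For $\kappa\gg1$ the solution is $p=\kappa yK_1(\kappa y)$ up to corrections of order $\kappa^{-2}$. We insert it and use

$$
\int_0^\infty tK_0^2\,dt=\tfrac12,\qquad\int_0^\infty t^3(K_0^2+K_1^2)\,dt=1,\qquad\int_\delta^\infty tK_1^2\,dt\simeq\ln\frac2\delta-\gamma-\tfrac12 .
$$

This gives $W=-(\kappa^2-2)[\ln(\kappa/2)+\gamma]+O(\kappa^{-2})$, and therefore

$$
\omega_K\simeq\Big(\varepsilon-\frac1{R^2}\Big)\Big(\ln\frac{2R}{\kappa\xi}-\gamma+L_0\Big)-\frac\varepsilon2 .\tag{31}
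$$

For $\varepsilon=k^2/2$ and without the $1/R^2$ term, this is the uniform-gas result $\tfrac12k^2[\ln(1/k\xi)-0.003]$ of Refs. [8,9].

The concavity in Eq. (15) is a large effect. Take $U=100$ and $J=0.1$ as in Ref. [6], so that $R^2\simeq40$. The mean slope $d\omega_K/d\varepsilon$ between $\kappa=0$ and $\sqrt2$ is then 4.0, while the slope at the zone boundary is 1.5. No single effective hopping amplitude describes this band.

## VI. The coupling to the quadrupole mode

### A. Resonance condition

Let $\phi_Q$ be the quadrupole mode with $m=-2$ and $k=0$, and let $\omega_Q>0$ be its frequency. It decays resonantly into kelvons with momenta $\pm k_0$ if $2\omega_K(k_0)=\omega_Q$. Rotation adds $2\Omega$ to both sides and so has no effect.

By Eq. (15) there is at most one resonant $|k_0|$. By Eq. (14), in a long lattice it exists if and only if

$$
J\ge J_c=\tfrac14\,\mathcal E(\omega_Q/2).\tag{32}
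$$

This criterion holds at every interaction strength. In the Thomas-Fermi limit $\omega_Q=\sqrt2$ [22], and Eq. (31) gives

$$
J_c\Big[\ln\frac\mu{4J_c}-0.006\Big]=\frac1{2\sqrt2}.\tag{33}
$$

The criterion of Ref. [6] has $\Gamma[0,B_0^2]\simeq2\ln\mu$ in place of the bracket. It therefore underestimates the threshold by a factor that tends to two.

### B. Coupling strength

We insert the mode expansion into the cubic part of Eq. (2), which is $g\sum_n\int d^2r\,\Phi_n^*\,\delta\hat\Phi_n^\dagger\delta\hat\Phi_n\delta\hat\Phi_n+\text{h.c.}$ With $\hat q$ and $\hat v_k$ annihilating quadrupole quanta and kelvons, the pair-creation term is

$$
\hat H_3=\frac12\sum_kG_k\big(\hat q\,\hat v_k^\dagger\hat v_{-k}^\dagger+\text{h.c.}\big),\qquad G_k=\sqrt{\frac{2g}{\pi N_s}}\,\frac M{\mathcal N_K\sqrt{\mathcal N_Q}} .\tag{34}
$$

Here

$$
M=\langle\phi_Q,\mathbf n[\phi_K]\rangle,\qquad\mathbf n[(u,w)]=f\,(u^2-2uw,\;2uw-w^2).
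$$

We evaluate $M$ on resonance in the Thomas-Fermi limit. Outside the core the quadrupole mode has $a_Q=fr^2$ [22], and Eq. (16) gives $b=(\omega-m/r^2)a/2f^2$ for both modes. The norms are $\mathcal N_Q=\omega_QR^6/3$ and, from Sec. V, $\mathcal N_K=2\mu$.

For $r>r_1$ we have $b_K^2\ll a_K^2$, and the integrand of $M$ becomes

$$
f\big[4a_Qa_Kb_K+2b_Q(3b_K^2-a_K^2)\big]\simeq\frac{a_Qa_K^2}f\,(2\omega_K-\omega_Q).
$$

This vanishes on resonance. The whole coupling thus comes from the core, the region that an ansatz with a cutoff leaves out.

For $r<r_1$ the kelvon is the translation $\phi_T=(u_T,w_T)$, up to relative corrections of order $\lambda r_1^2$. Symmetry then fixes the core integral. Applying $(\partial_x-i\partial_y)^2$ to the stationary Gross-Pitaevskii equation and to its complex conjugate gives the exact identity

$$
\mathcal L_{-2}\,\phi_{TT}+2\,\mathbf n[\phi_T]=-2r\,\phi_T,\qquad\phi_{TT}=(u_T',\;w_T'-2w_T/r).\tag{35}
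$$

We multiply by $\phi_Q$, integrate up to $r_1$, and use $\mathcal L_{-2}\phi_Q=\omega_Q\sigma\phi_Q$. This yields

$$
M=\frac{r_1}4\big[\phi_Q\cdot\phi_{TT}'-\phi_Q'\cdot\phi_{TT}\big]_{r_1}-\int_0^{r_1}\phi_Q\cdot\Big(\frac{\omega_Q}2\sigma\phi_{TT}+r\phi_T\Big)r\,dr .
$$

Near $r_1$ we have $\phi_Q=\sqrt\mu\,r^2(1,1)$ and $\phi_{TT}=-\sqrt\mu\,r^{-2}(1,3)$. The boundary term is therefore $4\mu$, while the integral is $O(\mu r_1^2)$. With $M=4\mu$ and $g=\pi R^4/4N$, we obtain

$$
\boxed{\;G_{k_0}^2=\frac{3\sqrt2}{NN_sR^2}.\;}\tag{36}
$$

The relative corrections again vanish as a power of $1/R$. The coupling contains no logarithm and does not depend on $J$, $\Omega$ or the core profile.

Equation (36) has a simple meaning. A coherent quadrupole wave has the velocity potential $\tfrac12Sr^2\cos(2\theta+\omega_Qt)$, where $S$ is the strain rate. It deforms the cloud into a rotating ellipse with semi-axes $R(1\pm\eta)$, where $\eta=S/\sqrt2$. Its energy is twice its kinetic energy, so $\omega_Q|q|^2=NN_sS^2R^2/3$. Comparison with Eq. (36) gives

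$$
G_{k_0}|q|=S=\sqrt2\,\eta .\tag{37}
$$

The microscopic vertex thus describes a core carried along by the quadrupole flow, consistent with the hydrodynamic vortex-phonon coupling in a uniform fluid [23]. A different symmetry argument was recently used there for a four-wave Kelvin-sound process [24].

## VII. Nonequilibrium squeezing

As in Ref. [6], we treat the quadrupole mode classically and neglect interactions between kelvons. We consider times short enough that $|q|$ is constant. In the frame rotating with the ellipse, and with a suitable choice of phase,

$$
i\,\frac{d\hat v_k}{dt}=\Delta_k\hat v_k+S_k\hat v_{-k}^\dagger,
$$

where $\Delta_k=\omega_K(k)-\omega_Q/2$ and $S_k=|G_kq|$. The solution is $\hat v_k(t)=\alpha_k\hat v_k(0)+\beta_k\hat v_{-k}^\dagger(0)$, with

$$
\alpha_k=\cos\nu_kt-i\frac{\Delta_k}{\nu_k}\sin\nu_kt,\qquad\beta_k=-i\frac{S_k}{\nu_k}\sin\nu_kt,\qquad\nu_k^2=\Delta_k^2-S_k^2 .
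$$

Starting from the vacuum, the smallest quadrature variance of the pair $\pm k$ is $(|\alpha_k|-|\beta_k|)^2$ times its initial value. On resonance, Eq. (37) turns this ratio into

$$
V_{k_0}(t)=\exp\big(-2\sqrt2\,\eta\,\omega_rt\big),\tag{38}
$$

where we have restored the unit of time. In the Thomas-Fermi limit the squeezing rate can therefore be read off from an image of the cloud.

The vortex position in a single layer behaves differently. Every kelvon of Sec. V has $u(0)=2f'(0)$ and $\mathcal N_K=2\mu$, so all momenta displace the core equally. Their contribution to the position in layer $n$, along a direction labeled by $\vartheta$, is proportional to $\sum_ke^{iknd}(e^{i\vartheta}\hat v_k+e^{-i\vartheta}\hat v_{-k}^\dagger)$.

For $|\Delta_k|>S_k$ we have $|\beta_k|\le S_k/\nu_k$ and $|\alpha_k|^2-|\beta_k|^2=1$. The position variance relative to the vacuum therefore obeys

$$
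V_{\rm site}=\frac1{N_s}\sum_k\big|e^{i\vartheta}\alpha_k+e^{-i\vartheta}\beta_k^*\big|^2\ \ge\ \frac1{N_s}\sum_{|\Delta_k|>S_k}\frac{|\Delta_k|-S_k}{|\Delta_k|+S_k}\tag{39}
$$

at all times and in all directions.

All $S_k$ are proportional to $\eta$. In a long lattice with $J>J_c$, the detuning has only simple zeros by Eq. (15), so the right-hand side is $1-O(\eta\ln(1/\eta))$. A weak steady drive thus squeezes the resonant Fourier components strongly, but hardly reduces the position uncertainty in one layer. A strong deformation of the single-site uncertainty ellipse then comes from the growth of its long axis. To see large noise reduction below the vacuum level, one should Fourier analyze the vortex positions along the lattice.

## VIII. Summary and conclusions

We have shown that the Kelvin and dipole branches of a trapped vortex line are the two sides of one convex curve. Because the exact dipole mode has no nodes, this proves dynamical stability and establishes the properties (15) and (22) of the Kelvin branch at every interaction strength. It also gives the exact resonance criterion (32).

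In the Thomas-Fermi limit we derived the dispersion relation (28) with its complete nonlogarithmic term. It reproduces both the fitted precession constant and the uniform-gas Kelvin law. The resonant coupling (36) follows from translational symmetry and gives the squeezing rate (38) with no variational parameters.

We have not treated axial confinement, finite temperature, interactions between kelvons, or nonlinear stability. At kinetic energies much larger than those of Sec. V, the lowest branch can mix with surface modes. The results of Secs. III and IV remain valid there, but Eq. (28) does not.
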